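\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of the real Makarov--Smirnov formalism]{Makarov and Smirnov's formalism for interval maps: a short proof}
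\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Y.~Zhang's theorems on the pressure of interval maps for potentials $u$ with logarithmic poles at critical points. Under Zhang's hypotheses, the hidden pressure $\tP(-tu)$ is real analytic for $t<0$. Together with the periodic orbits it determines the pressure, and phase transitions are characterized by the exceptional set. Hyperbolicity comes from a finite horseshoe supplied by Atkinson's recurrence theorem. Analyticity comes from H\"older's inequality on the space of functions of bounded $p$-variation. The proof uses no multi-valued function systems, conformal measures or Keller spaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Thermodynamic formalism and hyperbolicity}
For a mixing, uniformly expanding map, the pressure depends analytically on a H\"older continuous potential. Once the map has critical points, the geometric potential $-t\log|Df|$ is unbounded and analyticity can fail. For rational maps and $t<0$, Makarov and Smirnov \cite{MS00} showed that the only cause of failure is a finite exceptional set: the pressure taken over non-atomic measures is always analytic. Zhang \cite{Zha15a} obtained the corresponding theorems for interval maps, and for a class of potentials containing both the H\"older and the geometric ones.

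Call a potential $\phi$ \emph{hyperbolic} if
\[
\sup_{\nu}\int\phi\,d\nu<P(\phi),
\]
where $\nu$ runs over the invariant probability measures and $P$ is the pressure. Zhang's proof first removes the exceptional set by a coboundary. It then proves hyperbolicity by the method of Inoquio-Renteria and Rivera-Letelier \cite{IR12} and of Li and Rivera-Letelier \cite{LR14a}. This step needs an infinite free system of multi-valued inverse branches, and a combinatorial study of the points whose backward orbits cannot avoid the poles. Finally, following \cite{LR14b}, it combines a theorem on tree pressure \cite{Zha15b}, the Patterson--Sullivan construction and Keller's spectral theorem \cite{Kel85}. The route through conformal measures and Keller's spaces is still in use; see \cite{CM26} for intermittent maps. We know of no other proof of Zhang's theorems in their full generality.

In this paper we keep the three stages (co-homology, hyperbolicity, spectral theory) and give a direct argument for each.

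\subsection{Precise statement}
Let $I$ be a compact interval and $f:I\to I$ a differentiable map. Write $\Crit(f)$ for the zero set of $Df$. The \emph{Julia set} $J$ consists of the points having no neighborhood on which the iterates of $f$ are equicontinuous. A non-injective $f$ belongs to the class $\sA$ when:
\begin{itemize}
\item $Df$ is H\"older continuous and $\Crit(f)$ is finite;
\item near each $c\in\Crit(f)$ one has $|\psi\circ f|=|\varphi|^{\ell_c}$, where $\ell_c\ge1$ and $\varphi,\psi$ are diffeomorphisms with H\"older derivatives and $\varphi(c)=\psi(f(c))=0$;
\item $J$ has at least two points and $f(J)=f^{-1}(J)=J$;
\item $|Df^N(a)|>1$ whenever $a\in J$ has period $N$;
\item every non-empty relatively open subset of $J$ is mapped onto $J$ by some iterate of $f$ (\emph{exactness}).
\end{itemize}

Let $\Per(f)$ be the set of periodic points in $J$, and $\cM$ the set of invariant Borel probability measures on $J$. For $\nu\in\cM$, let $h_\nu$ be its entropy and $\chi_\nu:=\int\log|Df|\,d\nu$ its Lyapunov exponent. The \emph{pressure} and the \emph{hidden pressure} of an upper semi-continuous $\phi:J\to\R\cup\{-\infty\}$ are
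\[
P(\phi):=\sup_{\nu\in\cM}\Big(h_\nu+\int\phi\,d\nu\Big),\qquad
\tP(\phi):=\sup_{\nu\in\cM\text{ non-atomic}}\Big(h_\nu+\int\phi\,d\nu\Big).
\]
A non-atomic measure attaining the second supremum is a \emph{hidden equilibrium state}.

The class $\cU$ consists of the potentials
\[
u(x)=g(x)+\sum_{c\in\Crit(f)\cap J}b(c)\log|x-c|,\qquad g\text{ H\"older on }J,\quad b(c)\ge0.
\]
For such $u$, put $\Lambda(u):=\{c:b(c)>0\}$ and $\theta_\nu:=\int u\,d\nu$. For $a\in\Per(f)$, let $\theta_a$ be the average of $u$ over the orbit of $a$, and put $\theta_{\max}:=\sup_a\theta_a$.

\begin{theorem}[{\cite[Theorem 1]{Zha15a}}]\label{t:one}
Let $f\in\sA$ and $u\in\cU$, and assume:
\begin{itemize}
\item[$(*)$] for every $t<0$, every hidden equilibrium state of $-tu$ has strictly positive Lyapunov exponent.
\end{itemize}
Then $t\mapsto\tP(-tu)$ is real analytic on $(-\infty,0)$, and
\[
P(-tu)=\max\{\tP(-tu),-t\theta_{\max}\}\qquad\text{for all }t<0.
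\]
\end{theorem}

Hypothesis $(*)$ does not require hidden equilibrium states to exist. We shall use it only for ergodic ones.

A finite set $\Sigma\subset J$ is \emph{exceptional} if $f(\Sigma)\subset\Sigma$ and $\varnothing\ne f^{-1}(\Sigma)\setminus\Sigma\subset\Lambda(u)$. The potential $u$ is \emph{exceptional} if there is such a set. The union $\Sigma_{\max}$ of all exceptional sets is forward invariant, and it is finite by Proposition \ref{p:cohomology}. For exceptional $u$ we may therefore put
\[
\theta_*:=\max\{\theta_a:a\in\Sigma_{\max}\cap\Per(f)\}.
\]

\begin{theorem}[{\cite[Theorem 2]{Zha15a}}]\label{t:two}
Under the hypotheses of Theorem \ref{t:one}, the function $t\mapsto P(-tu)$ fails to be real analytic on $(-\infty,0)$ if and only if $u$ is exceptional and
\[
\theta_*>\sup\{\theta_\nu:\nu\in\cM,\ \nu(\Sigma_{\max})=0\}.
\]
\end{theorem}

\subsection{Reductions}
A H\"older potential is never exceptional, so under $(*)$ its pressure is analytic for $t<0$. For the geometric potential no hypothesis is needed.

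\begin{coro}[{\cite{Zha15a}}]\label{c:geometric}
For every $f\in\sA$, the conclusions of Theorems \ref{t:one} and \ref{t:two} hold for $u=\log|Df|$.
\end{coro}

The proof in \cite{Zha15a} is written out for this case. We treat all $u\in\cU$ at once.

\subsection{Proof strategy}
The dynamical part of the proof is the following statement.

\begin{theorem}[Key Lemma]\label{t:key}
Let $f\in\sA$ and $u\in\cU$. There is a potential $G$, equal to a H\"older function plus finitely many terms $b\log|x-y|$ with $b>0$ and $y\in J$ non-periodic, such that:
\begin{enumerate}
\item $\int G\,d\nu=\int u\,d\nu$ for every $\nu\in\cM$ with $\nu(\Sigma_{\max})=0$;
\item $P(sG)>s\int G\,d\mu$ for every $s>0$ and every ergodic $\mu\in\cM$ with $\chi_\mu>0$.
\end{enumerate}
\end{theorem}

As in \cite{MS00,Zha15a}, the potential $G$ differs from $u$ by a logarithmic coboundary. We obtain its coefficients by minimizing a cost along backward orbits. The minimizing orbits automatically miss the poles of $G$.

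The idea behind (b) is due to \cite{IR12,LR14a}: find many inverse branches along which the Birkhoff sums fall below their mean by only a bounded amount. For periodic $\mu$ we adapt their homoclinic construction. For non-atomic $\mu$ we use returns to a single Pesin set, as in Katok's horseshoes \cite{Kat80}, and choose the return times by Atkinson's theorem. This is the first main simplification. The branches already start and end in the same interval, so no connecting orbits have to be steered past poles and turning points. They are disjoint because they shrink to different points.

The second main simplification is the passage from hyperbolicity to analyticity. We approximate the transfer operator by operators of finite rank, as in the bounded variation theory \cite{HK82,BK90}, but we work on functions of bounded $p$-variation. H\"older's inequality then bounds the essential spectral radius by $\exp(P(q\phi)/q)$, where $1/p+1/q=1$. For hyperbolic $\phi$ this is less than $\exp P(\phi)$, and no reference measure is needed. Weights of bounded $p$-variation go back to \cite{Kel85}. Spectral estimates of a related kind on Sobolev spaces appear in \cite{MS00,Tho11}.

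\subsection{Organization of the paper}
Section \ref{s:pressure} expresses the pressure as a growth rate, by classical arguments. Sections \ref{s:cohomology} and \ref{s:key} prove the Key Lemma. Section \ref{s:analytic} shows that hyperbolicity implies analyticity, and Section \ref{s:end} deduces the theorems. Appendix \ref{s:appendix} collects the elementary properties of $p$-variation.

Apart from textbook ergodic theory, the proofs of the theorems quote only Atkinson's theorem (Fact \ref{f:atkinson}) and two general facts on linear operators (Facts \ref{f:ess} and \ref{f:kato}). The corollary also uses Ruelle's inequality. We do not revisit the complementary results of \cite{Zha15a} on the size of $\Sigma_{\max}$, on equilibrium states and on rational maps.

\section{Pressure and pre-images}\label{s:pressure}
Fix $f\in\sA$. We begin with some immediate consequences of the definition.

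The set $J$ is compact. By exactness it has no isolated points, and the iterated pre-images of any point of $J$ are dense in $J$. No critical point in $J$ is periodic. Recall also that invariant measures have no atoms at non-periodic points.

The set $\Per(f)$ is non-empty. Indeed, $f$ has a fixed point in $[\min J,\max J]$. If this point is not in $J$, the gap of $J$ containing it is mapped into itself, and hence so is the pair of endpoints of that gap.

Put $\ell(y):=\ell_y$ at critical points and $\ell(y):=1$ elsewhere. For each $\xi\in I$ we have, up to H\"older functions of $x\in I$,
\begin{equation}\label{e:nonflat}
\begin{split}
\log|f(x)-\xi|&=\sum_{y\in f^{-1}(\xi)}\ell(y)\log|x-y|,\\
\log|Df(x)|&=\sum_{c\in\Crit(f)}(\ell(c)-1)\log|x-c|.
\end{split}
\end{equation}
Both formulas are local. They hold because, for a diffeomorphism $\varphi$ with H\"older derivative, the quotient $(\varphi(x)-\varphi(y))/(x-y)=\int_0^1D\varphi(y+r(x-y))\,dr$ is H\"older and does not vanish. In particular $\ell(c)>1$ at critical points, and $\log|Df|\in\cU$.

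We work with the class $\cV\supset\cU$ of potentials
\[
\phi(x)=g(x)+\sum_{y\in\Lambda(\phi)}b(y)\log|x-y|,
\]
where $g$ is H\"older, $b>0$, and $\Lambda(\phi)\subset J$ is any finite set of non-periodic points. A periodic orbit shows that $P(\phi)>-\infty$. Put $S_n\phi:=\sum_{j<n}\phi\circ f^j$ and $w_n:=\exp S_n\phi$; the function $w_n$ is continuous on $J$. The \emph{transfer operator} $\cL=\cL_\phi$ acts on bounded functions on $J$ by
\[
\cL\psi(x):=\sum_{y\in f^{-1}(x)}e^{\phi(y)}\psi(y).
\]

An \emph{interval of $J$} is the intersection of $J$ with an interval, possibly a point. Let $\cZ$ be the partition of $J$ induced by the individual critical points and the components of $I\setminus\Crit(f)$. Put $\cZ_n:=\bigvee_{j<n}f^{-j}\cZ$ and $\cZ_0:=\{J\}$. Each $Z\in\cZ_n$ is an interval of $J$. By complete invariance, each $f^j$ with $j\le n$ maps $Z$ strictly monotonically onto an interval of $J$. Put
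\[
Q_n(\phi):=\sum_{Z\in\cZ_n}\sup_Zw_n.
\]

\begin{prop}\label{p:pressure}
For every $\phi\in\cV$, the pressure is finite and
\[
P(\phi)=\lim_{n\to\infty}\frac1n\log\|\cL^n\one\|_\infty=\lim_{n\to\infty}\frac1n\log Q_n(\phi).
\]
\end{prop}

\begin{proof}
Clearly $\|\cL^n\one\|_\infty\le Q_n(\phi)$, so two inequalities suffice. Part 1 is the conditional entropy argument of \cite{Led74}. Part 2 is Misiurewicz's proof of the variational principle; see \cite[Theorem 9.10]{Wal82}.

\smallskip
\textbf{1.} We show that $nP(\phi)\le\log\|\cL^n\one\|_\infty$. By ergodic decomposition it suffices to consider an ergodic $\nu$. If $\nu$ is periodic, then $h_\nu=0$ and $n\int\phi\,d\nu\le\sup S_n\phi\le\log\|\cL^n\one\|_\infty$.

Suppose that $\nu$ is non-atomic. If no $\cZ_n$ separates two points $x<y$ of $J$, then all iterates of $f$ are injective on $J\cap(x,y)$. This set is then empty, since otherwise it would contain two disjoint open sets that one iterate maps onto $J$. There are only countably many gaps, so $\cZ$ is a one-sided generator modulo $\nu$. Hence $nh_\nu=H_\nu(\cZ_n\mid f^{-n}\mathscr B)$, where $\mathscr B$ is the Borel $\sigma$-algebra.

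Let $\nu_x$ be the conditional measure of $\nu$ on the finite set $f^{-n}(x)$. As $\cZ_n$ separates the points of this set, Jensen's inequality gives
\begin{align*}
n\Big(h_\nu+\int\phi\,d\nu\Big)&=\int\sum_{y\in f^{-n}(x)}\nu_x(y)\big(S_n\phi(y)-\log\nu_x(y)\big)\,d\nu(x)\\
&\le\log\|\cL^n\one\|_\infty.
\end{align*}

\textbf{2.} We show that $\limsup\frac1n\log Q_n(\phi)\le P(\phi)$. For $Z\in\cZ_n$, choose $y_Z\in Z$ with $w_n(y_Z)\ge\frac12\sup_Zw_n$. Let $\sigma_n$ be the probability measure proportional to $\sum_Zw_n(y_Z)\delta_{y_Z}$, and put $\nu_n:=\frac1n\sum_{j<n}f^j_*\sigma_n$. For $k<n$,
\begin{align*}
\frac1n\log\frac{Q_n(\phi)}2&\le\frac1nH_{\sigma_n}(\cZ_n)+\int\phi\,d\nu_n\\
&\le\frac1kH_{\nu_n}(\cZ_k)+\frac{2k}n\log\#\cZ+\int\phi\,d\nu_n.
\end{align*}
For the second inequality, cut $\{0,\dots,n-1\}$ into blocks of length $k$ in each of the $k$ possible phases, and use subadditivity and concavity of entropy.

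Pass to a subsequence that realizes the upper limit and along which $\nu_n\to\nu\in\cM$. The boundary in $J$ of a member of $\cZ_k$ consists of finitely many pre-critical points. These are not periodic, so they are $\nu$-null. Since $\phi$ is upper semi-continuous, the upper limit is at most $\frac1kH_\nu(\cZ_k)+\int\phi\,d\nu$. Now let $k\to\infty$.
\end{proof}

\section{Co-homology}\label{s:cohomology}
In this section we construct $G$. Let $T$ be the set of points $f^j(c)$, $j\ge0$, where $c\in\Crit(f)\cap J$ has a finite forward orbit. It is finite and forward invariant. A \emph{chain to $x\in J$} is an orbit segment
\[
y_0,\ y_1=f(y_0),\ \dots,\ y_k=x,\qquad k\ge0,\quad y_0\notin T.
\]
Every point has a chain, because its iterated pre-images are dense.

\begin{prop}\label{p:cohomology}
Let $u\in\cU$. Then $\Sigma_{\max}\subset T$, and there is $G\in\cV$ with $\Lambda(G)\subset T\cup\Crit(f)$ such that:
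\begin{enumerate}
\item $\int G\,d\nu=\int u\,d\nu$ for every $\nu\in\cM$ with $\nu(\Sigma_{\max})=0$;
\item every $a\in\Per(f)$ has a chain that avoids $\Lambda(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
A point $x$ of an exceptional set $\Sigma$ has an iterated pre-image outside $\Sigma$. On the orbit of that pre-image, the last point outside $\Sigma$ is critical and has a finite forward orbit. Hence $x\in T$.

\smallskip
\textbf{1.} We define $G$ and prove (b). Extend the coefficients $b$ of $u$ by zero to all of $J$. The \emph{cost} of a chain $y_0,\dots,y_k$ is the number $c_k\ge0$ given by
\[
c_0:=0,\qquad c_{j+1}:=\frac{c_j+b(y_j)}{\ell(y_j)}.
\]
The cost changes only at critical points, and an orbit visits each of them at most once. So only finitely many costs occur. Let $\alpha(x)$ be the least cost of a chain to $x$; it vanishes off $T$. Put
\[
b'(y):=b(y)+\alpha(y)-\ell(y)\alpha(f(y)).
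\]

Extending a cheapest chain to $y$ by one step shows that $b'(y)\ge0$. Equality holds at the following points:
\begin{itemize}
\item off $T\cup\Crit(f)$, because there $b=\alpha=0$;
\item on a periodic orbit, because there $b=0$ and $\ell=1$, so that $b'$ sums to zero;
\item at the points $y_0,\dots,y_{k-1}$ of a cheapest chain, because $c_{j+1}$ is strictly increasing in $c_j$, so that initial segments of a cheapest chain are cheapest.
\end{itemize}

Put $h(x):=-\sum_{\alpha(\xi)>0}\alpha(\xi)\log|x-\xi|$. By \eqref{e:nonflat} there is a potential $G$, equal to a H\"older function plus $\sum_{b'(y)>0}b'(y)\log|x-y|$, such that
\[
G=u+h\circ f-h\qquad\text{wherever $h$ and $h\circ f$ are finite.}
\]
The three observations above give $\Lambda(G)\subset T\cup\Crit(f)$, $G\in\cV$, and (b).

\smallskip
\textbf{2.} We prove (a). Let $a$ be periodic with $\alpha(a)>0$. Let $\Sigma$ be the set of points whose forward orbit contains $a$ and avoids $\Lambda(u)$. It contains $a$, it is forward invariant, and $f^{-1}(\Sigma)\setminus\Sigma\subset\Lambda(u)$. A point of $\Sigma\setminus T$ would start a chain to $a$ of cost zero, so $\Sigma\subset T$ is finite. Density of pre-images gives $f^{-1}(\Sigma)\ne\Sigma$. Thus $\Sigma$ is exceptional and $a\in\Sigma_{\max}$.

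Consequently, if $\nu(\Sigma_{\max})=0$, then $h$ is finite $\nu$-almost everywhere. For almost every $x$ we then have
\[
S_nG(x)=S_nu(x)+h(f^n(x))-h(x),
\]
and $h(f^n(x))$ is bounded along a subsequence by Poincar\'e recurrence. Since $G$ and $u$ are bounded above, their Birkhoff averages converge almost everywhere in $[-\infty,\infty)$. The two limits agree, and integrating them gives (a).
\end{proof}

\section{Proof of the Key Lemma}\label{s:key}
It remains to prove Statement (b) of the Key Lemma. Both the periodic and the non-atomic case rest on the following criterion.

\begin{lemm}\label{l:horseshoe}
Let $\phi\in\cV$, and let $W_1,\dots,W_K$ be pairwise disjoint subsets of a non-empty set $B\subset J$. Suppose that, for some integers $n_i\ge1$,
\[
f^{n_i}(W_i)\supset B\qquad\text{and}\qquad S_{n_i}\phi\ge-C\ \text{ on }W_i.
\]
If $K>e^C$, then $P(\phi)>0$.
\end{lemm}

\begin{proof}
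Suppose that $P(\phi)\le0$. Fix $x\in B$ and $z\in(0,1)$, and for $E\subset J$ put
\[
m(E):=\sum_{n\ge0}z^n\cL^n\one_E(x).
\]
This set function is additive, it is finite by Proposition \ref{p:pressure}, and $m(B)\ge1$. From $\cL^{n_i}\one_{W_i}\ge e^{-C}\one_B$ we get $m(W_i)\ge z^{n_i}e^{-C}m(B)$. Summing over $i$ gives $\sum_iz^{n_i}\le e^C$. Letting $z\to1$ gives $K\le e^C$.
\end{proof}

For an ergodic $\mu\in\cM$, let $(\hat J,\hat f,\hat\mu)$ be the natural extension. Its points are the backward orbits $\hat x=(x_0,x_1,\dots)$ with $f(x_{n+1})=x_n$, and $\hat f(\hat x)=(f(x_0),x_0,x_1,\dots)$. We use recurrence in the following form.

\begin{fact}[Atkinson \cite{Atk76}]\label{f:atkinson}
Let $F$ be an ergodic automorphism of a non-atomic standard probability space. Let $\psi$ be a real integrable function with zero mean, and $Y$ a measurable set. For almost every $y\in Y$ there are infinitely many $n\ge1$ with $F^n(y)\in Y$ and $|\sum_{j<n}\psi(F^j(y))|<1$.
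\end{fact}

The next lemma is a weak form of the unstable manifold theorem of Ledrappier \cite{Led81} and Dobbs \cite{Dob14}. It has a short direct proof.

\begin{lemm}\label{l:pullback}
Let $\mu\in\cM$ be ergodic and non-atomic, with $\eps:=\chi_\mu/3>0$. Let $\phi\in\cV$ be $\mu$-integrable. For $\hat\mu$-almost every $\hat x$ there are a radius $r=r(\hat x)>0$, depending measurably on $\hat x$, and sets $V_n(\hat x)\subset J$, $n\ge1$, such that
\[
f^n(V_n(\hat x))=J\cap(x_0-r,x_0+r),
\]
and every $y\in V_n(\hat x)$ satisfies $|y-x_n|\le e^{-\eps n}$ and $|S_n\phi(y)-S_n\phi(x_n)|\le\eps$.
\end{lemm}

\begin{proof}
Let $d(x)$ be the distance from $x$ to $\Crit(f)\cup\Lambda(\phi)$. By \eqref{e:nonflat} there are $C,\gamma>0$ such that both $\psi=\phi$ and $\psi=\log|Df|$ satisfy, on their domains,
\begin{equation}\label{e:distortion}
|\psi(y)-\psi(x)|\le C\Big(\frac{|y-x|}{d(x)}\Big)^\gamma\qquad\text{if }|y-x|<d(x)/2.
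\end{equation}
Both functions are $\mu$-integrable, hence so is $\log d$. Also $\mu(\partial I)=0$. By the ergodic theorem and recurrence for $\hat f^{-1}$, almost every $\hat x$ has $d(x_n)>0$ for all $n$, and
\[
\tfrac1n\log|Df^n(x_n)|\to3\eps,\qquad\tfrac1n\log d(x_n)\to0,\qquad\limsup_n\dist(x_n,\partial I)>0.
\]

Put $r_n:=re^{\eps n}/|Df^n(x_n)|$. Both $r_n$ and $r_n/d(x_n)$ have the form $re^{-2\eps n+o(n)}$. We may therefore let $r$ be the largest number in $\{1,\frac12,\frac13,\dots\}$ for which
\[
r_n\le\min\{e^{-\eps n},d(x_n)/2\}\ \text{ for all }n\ge0,\qquad C\sum_{n\ge0}\Big(\frac{r_n}{d(x_n)}\Big)^\gamma\le\eps.
\]

Let $D_n:=(x_n-r_n,x_n+r_n)$. For $n\ge1$, \eqref{e:distortion} gives
\[
|Df|\ge e^{-\eps}|Df(x_n)|=r_{n-1}/r_n\qquad\text{on }D_n\cap I.
\]
Hence $D_n\subset I$ implies $D_{n-1}\subset f(D_n)\subset I$. As $D_n\subset I$ for infinitely many $n$, these inclusions hold for every $n\ge1$. Put
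\[
V_n(\hat x):=\{y\in J:f^j(y)\in D_{n-j}\text{ for }0\le j\le n\}.
\]
Complete invariance gives $f^n(V_n(\hat x))=J\cap D_0$, and \eqref{e:distortion} gives the bound on $S_n\phi$.
\end{proof}

\begin{proof}[Proof of the Key Lemma]
Take $G$ from Proposition \ref{p:cohomology}, so that (a) holds. In (b) we may assume $\int G\,d\mu>-\infty$. Put $\phi:=sG-s\int G\,d\mu$. We must show that $P(\phi)>0$. We shall verify the hypotheses of Lemma \ref{l:horseshoe} with $C$ fixed and $K$ arbitrarily large.

\smallskip
\textbf{Case 1: $\mu$ is non-atomic.} There are only countably many open intervals with rational endpoints. So one of them, say $U$, has the property that
\[
Y:=\{\hat x:x_0\in U\subset(x_0-r(\hat x),x_0+r(\hat x))\}
\]
has positive measure. Put $B:=U\cap J$.

By Fact \ref{f:atkinson}, almost every $\hat x\in Y$ admits arbitrarily large $n$ with $\hat f^n(\hat x)\in Y$ and $|S_n\phi(x_0)|<1$. The $n$-th coordinate of $\hat f^n(\hat x)$ is $x_0$. Thus $W:=V_n(\hat f^n(\hat x))$ lies within $e^{-\eps n}$ of $x_0$, and
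\[
f^n(W)\supset B,\qquad S_n\phi\ge-1-\eps\ \text{ on }W.
\]
Since $\mu$ has no atoms, we can choose any number $K$ of such points $\hat x$ with distinct coordinates $x_0$. If their times $n$ are large enough, the $K$ sets $W$ are disjoint and contained in $B$.

\smallskip
\textbf{Case 2: $\mu$ is carried by the orbit of a point $a$ of period $N$.} Then $S_N\phi(a)=0$. Let $y_0,\dots,y_k=a$ be a chain avoiding $\Lambda(\phi)=\Lambda(G)$. The set $J$ accumulates at $y_0$ from at least one side, and $f^k$ is strictly monotone near $y_0$ on that side. By symmetry we may suppose that this side is sent to the right of $a$. Then $J$ accumulates at $a$ from the right, and the $f^k$-image of each neighborhood of $y_0$ in $I$ contains a right neighborhood of $a$.

For small $\delta>0$, the map $f^{2N}$ has an increasing, uniformly contracting inverse branch $\tau:[a,a+\delta]\to[a,a+\delta]$ fixing $a$. Moreover, $S_{2N}\phi$ is H\"older on $J\cap[a,a+\delta]$ and vanishes at $a$. Put $B:=J\cap(a,a+\delta)$. Then $\tau(B)\subset B$, and summing a geometric series gives a constant $C_0$ with
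\[
|S_{2Nj}\phi|\le C_0\quad\text{on }\tau^j(B),\qquad j\ge0.
\]

Choose $v\in B$ and $l\ge0$ with $f^l(v)=y_0$. The points $v,\dots,f^l(v)$ are not in $T$, since $y_0\notin T$. They have finite forward orbits, so they are not critical either. Hence they avoid $\Lambda(\phi)$, and $f^l$ maps neighborhoods of $v$ to neighborhoods of $y_0$.

Take an open interval $U$ with $v\in U\subset(a,a+\delta)$, so small that $\tau(U)$ lies to the left of $U$ and $|S_{l+k}\phi|$ is bounded on $U\cap J$, say by $C_1$. Fix $i$ with $f^{l+k}(U)\supset\tau^i(B)$. For $j\ge1$ put
\[
W_j:=\tau^j\big(U\cap f^{-(l+k)}(\tau^i(B))\big),\qquad n_j:=2Nj+l+k+2Ni.
\]
These are infinitely many pairwise disjoint subsets of $B$. They satisfy $f^{n_j}(W_j)=B$, and $S_{n_j}\phi\ge-2C_0-C_1$ on $W_j$.
\end{proof}

\section{Hyperbolicity and analyticity of the pressure}\label{s:analytic}
The aim of this section, which does not use the previous two, is the following result.

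\begin{prop}\label{p:analytic}
If $\phi\in\cV$ is hyperbolic, then $s\mapsto P(s\phi)$ is real analytic near $s=1$.
\end{prop}

We prove it after two lemmas. Fix a hyperbolic $\phi\in\cV$ and put $\lambda:=e^{P(\phi)}$. Choose $p>1$ such that the H\"older part of $\phi$ has exponent $1/p$, and let $1/p+1/q=1$. For an interval $E$ of $J$ and $\psi:E\to\C$, put
\begin{gather*}
\var_E\psi:=\sup_{x_0<\dots<x_k\text{ in }E}\Big(\sum_{i=1}^k|\psi(x_i)-\psi(x_{i-1})|^p\Big)^{1/p},\\
\|\psi\|_E:=\sup_E|\psi|+\var_E\psi.
\end{gather*}
Let $BV_p$ be the Banach space of functions on $J$ with $\|\psi\|_J<\infty$. Its elements are functions defined at every point, not equivalence classes. We use properties (V1)--(V4) from Appendix \ref{s:appendix}. They show in particular that $\cL$ is bounded on $BV_p$.

Hyperbolicity enters only through the inequality
\[
\frac1qP(q\phi)=\sup_{\nu\in\cM}\Big[\frac1q\Big(h_\nu+\int\phi\,d\nu\Big)+\frac1p\int\phi\,d\nu\Big]<P(\phi).
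\]
By Proposition \ref{p:pressure} applied to $q\phi$, there is thus $\rho\in(0,\lambda)$ with
\begin{equation}\label{e:Mn}
M_n:=\Big(\sum_{Z\in\cZ_n}\sup_Zw_n^q\Big)^{1/q}=O(\rho^n).
\end{equation}

\begin{lemm}\label{l:compact}
On $BV_p$, the operator $\cL^n$ is within $O(n\rho^n)$ of an operator of finite rank.
\end{lemm}

\begin{proof}
Pick a point $y_Z$ in each $Z\in\cZ_n$, and put $E_n\psi:=\sum_Z\psi(y_Z)\one_Z$. Note that $\|\psi-\psi(y_Z)\|_Z\le2\var_Z\psi$. By (V1), (V2), H\"older's inequality and (V3),
\[
\|\cL^n(\psi-E_n\psi)\|_J\le6\sum_{Z}\|w_n\|_Z\var_Z\psi\le6\Big(\sum_Z\|w_n\|_Z^q\Big)^{1/q}\var_J\psi.
\]
Changing the factors of $w_n=\prod_{k<n}e^{\phi}\circ f^k$ one at a time gives
\[
\var_Zw_n\le\var_J(e^\phi)\sum_{k=0}^{n-1}\sup_Zw_k\cdot\sup_{f^{k+1}(Z)}w_{n-k-1}.
\]
For each $k$, the set $Z$ is determined by the members of $\cZ_k$, $\cZ$ and $\cZ_{n-k-1}$ that contain $Z$, $f^k(Z)$ and $f^{k+1}(Z)$ respectively. Minkowski's inequality and \eqref{e:Mn} now give
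\[
\Big(\sum_Z\|w_n\|_Z^q\Big)^{1/q}\le M_n+(\#\cZ)^{1/q}\var_J(e^\phi)\sum_{k=0}^{n-1}M_kM_{n-k-1}=O(n\rho^n).\qedhere
\]
\end{proof}

\begin{lemm}\label{l:simple}
The number $\lambda$ is an isolated, algebraically simple eigenvalue of $\cL$ on $BV_p$.
\end{lemm}

\begin{proof}
This is a Perron--Frobenius argument, arranged to allow for the zeros of $e^\phi$.

\smallskip
\textbf{1.} By Proposition \ref{p:pressure}, the spectral radius is at least $\lambda>\rho$. By Lemma \ref{l:compact} and Fact \ref{f:ess}, it equals $|z|$ for some eigenvalue $z$. If $\psi$ is a corresponding eigenfunction, then
\[
|z|^n|\psi|\le\cL^n|\psi|\le\|\psi\|_\infty\cL^n\one.
\]
Hence $|z|=\lambda$. For $r>\lambda$ the resolvent $R(r)=\sum_{n\ge0}r^{-n-1}\cL^n$ is a positive operator, and $R(r)|\psi|\ge|\psi|/(r-\lambda)$. So $\lambda$ lies in the spectrum, and it is a pole of $R$, of some order $k\ge1$. The operator
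\[
A:=\lim_{r\downarrow\lambda}(r-\lambda)^kR(r)
\]
is non-zero and positive, and $A\cL=\lambda A$. Since $|A\psi|\le\|\psi\|_\infty A\one$ for all real $\psi\in BV_p$, we have $A\one\ne0$.

\smallskip
\textbf{2.} Call $\psi\in BV_p$ \emph{thick} if $\psi\ge0$ and $\inf_U\psi>0$ for some non-empty open subset $U$ of $J$. We show that $A\psi\ne0$ for thick $\psi$.

Let $n$ be so large that $f^n(U)=J$, and let $F_n$ be the finite set $\bigcup_{j=1}^nf^j(\Lambda(\phi))$. If $V$ is an open neighborhood of $F_n$, then $w_n$ is continuous and positive on the compact set $f^{-n}(J\setminus V)$. Therefore
\begin{equation}\label{e:spread}
\cL^n\psi\text{ is bounded away from zero outside any neighborhood of }F_n.
\end{equation}
For $Z\in\cZ_m$ we have
\[
A\one_Z=\lambda^{-m}A\cL^m\one_Z\le\lambda^{-m}M_mA\one,
\]
and $\lambda^{-m}M_m\to0$. Each point has a neighborhood covered by at most three members of $\cZ_m$. For large $m$, a union of such members is therefore a neighborhood $V$ of $F_n$ with $A\one_V\le\frac12A\one$. By \eqref{e:spread}, $\cL^n\psi\ge c(\one-\one_V)$ for some $c>0$. Thus $\lambda^nA\psi\ge\frac c2A\one$, and $A\psi\ne0$.

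\smallskip
\textbf{3.} We show that a non-zero $\psi\ge0$ in $BV_p$ with $\cL\psi\ge\lambda\psi$ is thick. If it is not, then $\psi(x)\le\var_E\psi$ for every relatively open interval $E$ of $J$ containing $x$. Separating points by disjoint such intervals and using (V3), we get $\sum_{x\in F}\psi(x)^p\le(\var_J\psi)^p$ for every finite $F\subset J$. H\"older's inequality then gives
\[
\lambda^n\psi\le\cL^n\psi\le M_n\var_J\psi.
\]
By \eqref{e:Mn} this forces $\psi=0$.

\smallskip
\textbf{4.} Let $\psi$ be a real eigenfunction for $\lambda$. Its positive and negative parts satisfy $\cL\psi^\pm\ge\lambda\psi^\pm$. If both are non-zero, both are thick by Part 3. For large $n$, \eqref{e:spread} then shows that
\[
\cL^n|\psi|-\lambda^n|\psi|=2\min\{\cL^n\psi^+,\cL^n\psi^-\}
\]
is thick. But $A$ annihilates this function, which contradicts Part 2.

So no real eigenfunction for $\lambda$ changes sign. Any two independent real functions have a linear combination that changes sign, and $\cL$ commutes with complex conjugation. Hence the eigenspace is spanned by one function $\psi\ge0$, which is thick. Finally, $R(r)\psi=\psi/(r-\lambda)$ and $A\psi\ne0$ force $k=1$. At a simple pole the generalized eigenspace equals the eigenspace.
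\end{proof}

\begin{proof}[Proof of Proposition \ref{p:analytic}]
The operators $\cL_{z\phi}\psi=\cL_0(e^{z\phi}\psi)$ depend holomorphically on $z$ for $\operatorname{Re}z>0$, by (V1), (V2) and (V4). By Lemma \ref{l:simple} and Fact \ref{f:kato}, there is a disc about $\lambda$ in which, for $z$ near $1$, the spectrum of $\cL_{z\phi}$ is a single point $\lambda(z)$, holomorphic in $z$.

The function $s\mapsto P(s\phi)$ is finite and convex on $(0,\infty)$, hence continuous. So for real $s$ near $1$ the potential $s\phi$ is hyperbolic and $e^{P(s\phi)}$ lies in the disc. Lemma \ref{l:simple}, applied to $s\phi$ with the same $p$, gives $e^{P(s\phi)}=\lambda(s)$.
\end{proof}

\section{Makarov--Smirnov's formalism for interval maps}\label{s:end}
We now combine the Key Lemma with Proposition \ref{p:analytic}. Throughout, $s=-t>0$.

\begin{proof}[Proof of Theorem \ref{t:one}]
The pressure is a supremum over ergodic measures, and each of these is periodic or non-atomic. This already gives
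\begin{equation}\label{e:max}
P(su)=\max\{\tP(su),s\theta_{\max}\}.
\end{equation}

Let $G$ be given by the Key Lemma. Non-atomic measures do not charge the finite set $\Sigma_{\max}$. Hence $su$ and $sG$ have the same hidden pressure and the same hidden equilibrium states. The number $\beta:=\sup_{\nu\in\cM}\int G\,d\nu$ is finite. By upper semi-continuity and ergodic decomposition, it is attained at an ergodic measure $\mu$.

Suppose that $P(sG)\le s\beta$. Then $\mu$ attains $P(sG)$, so it is either periodic or a hidden equilibrium state of $su$. In the first case $\chi_\mu>0$ because periodic points are repelling. In the second case $\chi_\mu>0$ by $(*)$. The Key Lemma now gives $P(sG)>s\beta$, a contradiction.

Thus $sG$ is hyperbolic for every $s>0$. Periodic measures contribute at most $s\beta$ to $P(sG)$, so
\begin{equation}\label{e:hidden}
\tP(su)=\tP(sG)=P(sG)>s\beta.
\end{equation}
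By Proposition \ref{p:analytic}, this function of $s$ is real analytic on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Put $\beta':=\sup\{\theta_\nu:\nu\in\cM,\ \nu(\Sigma_{\max})=0\}$, and set $\theta_*:=-\infty$ if $u$ is not exceptional. Statement (a) of the Key Lemma gives $\beta'\le\beta$. By \eqref{e:hidden} and the definition of $\tP$,
\begin{equation}\label{e:squeeze}
s\beta'<\tP(su)\le P(0)+s\beta'.
\end{equation}
A periodic orbit that is not contained in $\Sigma_{\max}$ is disjoint from it, so the average of $u$ over it is at most $\beta'$. Hence \eqref{e:max} becomes
\[
P(su)=\max\{\tP(su),s\theta_*\}.
\]
If $\theta_*\le\beta'$, then $P(su)=\tP(su)$ for all $s>0$, and this function is analytic.

If $\theta_*>\beta'$, then \eqref{e:squeeze} gives $P(su)=s\theta_*$ for all large $s$. On the other hand, \eqref{e:squeeze} with $s=1$ provides a non-atomic $\nu$ with $h_\nu+\theta_\nu>\beta'\ge\theta_\nu$. For this measure, $\theta_\nu$ is finite and $h_\nu>0$. So $P(su)\ge h_\nu+s\theta_\nu>s\theta_*$ for small $s$. By the identity theorem, $s\mapsto P(su)$ is not analytic on $(0,\infty)$.
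\end{proof}

\begin{proof}[Proof of Corollary \ref{c:geometric}]
It suffices to check $(*)$ for ergodic measures. For these, Ruelle's inequality \cite{Rue78} states that $h_\nu\le\max\{\chi_\nu,0\}$.

Apply Lemma \ref{l:horseshoe} with $\phi=0$, $C=0$, $B=J$ and two disjoint non-empty open subsets of $J$. It gives $P(0)>0$, so some ergodic $\nu$ has $h_\nu>0$. This measure is non-atomic and has $\chi_\nu>0$, whence $\tP(s\log|Df|)>0$. An ergodic hidden equilibrium state $\mu$ therefore satisfies
\[
0<h_\mu+s\chi_\mu\le\max\{\chi_\mu,0\}+s\chi_\mu,
\]
and so $\chi_\mu>0$.
\end{proof}

\appendix
\section{Bounded $p$-variation and spectral theory}\label{s:appendix}

\subsection{The space $BV_p$}
Completeness of $BV_p$ follows from the lower semi-continuity of $\var_J$ under pointwise limits. Below, $E$ and $E_i$ are intervals of $J$.

\begin{enumerate}[label=(V\arabic*)]
\item $\|\psi_1\psi_2\|_E\le\|\psi_1\|_E\|\psi_2\|_E$. This follows from Minkowski's inequality.

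\item The norm is unchanged by a strictly monotone bijection between intervals of $J$. Also $\|\psi\one_E\|_J\le3\|\psi\|_E$, since extension by zero adds at most two jumps. In particular, the unweighted transfer operator $\cL_0$ is bounded on $BV_p$.

\item If the $E_i$ are pairwise disjoint, then $\sum_i(\var_{E_i}\psi)^p\le(\var_J\psi)^p$. To see this, concatenate increasing sequences chosen in the sets $E_i$.

\item If $\phi\in\cV$ and its H\"older part $g$ has exponent $1/p$, then $z\mapsto e^{z\phi}$ is holomorphic from $\{\operatorname{Re}z>0\}$ to $BV_p$. Here $e^{z\phi}:=0$ on $\Lambda(\phi)$.
\end{enumerate}

By (V1), it is enough to check (V4) for each factor of $e^{z\phi}$. We have $g\in BV_p$, so $z\mapsto e^{zg}$ is entire. For the other factors, write
\[
|x-y|^z=\int_0^{|x-y|}zr^{z-1}\,dr.
\]
The map $z\mapsto zr^{z-1}$ is holomorphic from $\{\operatorname{Re}z>0\}$ to $L^1(0,|I|)$. The linear map sending $\kappa\in L^1(0,|I|)$ to the function $x\mapsto\int_0^{|x-y|}\kappa$ is bounded into $BV_p$, because $p$-variation is at most total variation.

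\subsection{Two facts on linear operators}
Let $L$ be a bounded operator on a complex Banach space.

\begin{fact}[\cite{Nus70}]\label{f:ess}
Suppose that $\limsup_n\|L^n-K_n\|^{1/n}\le\rho$ for some compact operators $K_n$. Then every spectral value of $L$ of modulus greater than $\rho$ is an isolated eigenvalue of finite algebraic multiplicity, and is a pole of the resolvent.
\end{fact}

\begin{fact}[{\cite[Chapter VII, \S1.3]{Kato}}]\label{f:kato}
Let $L_z$ be a holomorphic family of bounded operators with $L_1=L$, and let $\lambda$ be an isolated, algebraically simple eigenvalue of $L$. There is a disc about $\lambda$ that, for all $z$ near $1$, contains exactly one point of the spectrum of $L_z$. This point depends holomorphically on $z$.
\end{fact}

\begin{thebibliography}{Zha15b}

\bibitem[Atk76]{Atk76} G.~Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) \textbf{13} (1976), 486--488.

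\bibitem[BK90]{BK90} V.~Baladi and G.~Keller, \emph{Zeta functions and transfer operators for piecewise monotone transformations}, Comm. Math. Phys. \textbf{127} (1990), 459--477.

\bibitem[CM26]{CM26} D.~Coronel and F.~Monardes, \emph{Thermodynamic formalism for intermittent maps with multiple neutral fixed points and phase transitions}, arXiv:2608.12784.

\bibitem[Dob14]{Dob14} N.~Dobbs, \emph{On cusps and flat tops}, Ann. Inst. Fourier \textbf{64} (2014), 571--605.

\bibitem[HK82]{HK82} F.~Hofbauer and G.~Keller, \emph{Ergodic properties of invariant measures for piecewise monotonic transformations}, Math. Z. \textbf{180} (1982), 119--140.

\bibitem[IR12]{IR12} I.~Inoquio-Renteria and J.~Rivera-Letelier, \emph{A characterization of hyperbolic potentials of rational maps}, Bull. Braz. Math. Soc. \textbf{43} (2012), 99--127.

\bibitem[Kato]{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

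\bibitem[Kat80]{Kat80} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980), 137--173.

\bibitem[Kel85]{Kel85} G.~Keller, \emph{Generalized bounded variation and applications to piecewise monotonic transformations}, Z. Wahrsch. Verw. Gebiete \textbf{69} (1985), 461--478.

\bibitem[Led74]{Led74} F.~Ledrappier, \emph{Principe variationnel et syst\`emes dynamiques symboliques}, Z. Wahrsch. Verw. Gebiete \textbf{30} (1974), 185--202.

\bibitem[Led81]{Led81} F.~Ledrappier, \emph{Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 77--93.

\bibitem[LR14a]{LR14a} H.~Li and J.~Rivera-Letelier, \emph{Equilibrium states of weakly hyperbolic one-dimensional maps for H\"older potentials}, Comm. Math. Phys. \textbf{328} (2014), 397--419.

\bibitem[LR14b]{LR14b} H.~Li and J.~Rivera-Letelier, \emph{Equilibrium states of interval maps for hyperbolic potentials}, Nonlinearity \textbf{27} (2014), 1779--1804.

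\bibitem[MS00]{MS00} N.~Makarov and S.~Smirnov, \emph{On ``thermodynamics'' of rational maps. I. Negative spectrum}, Comm. Math. Phys. \textbf{211} (2000), 705--743.

\bibitem[Nus70]{Nus70} R.~D. Nussbaum, \emph{The radius of the essential spectrum}, Duke Math. J. \textbf{37} (1970), 473--478.

\bibitem[Rue78]{Rue78} D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.

\bibitem[Tho11]{Tho11} D.~Thomine, \emph{A spectral gap for transfer operators of piecewise expanding maps}, Discrete Contin. Dyn. Syst. \textbf{30} (2011), 917--944.

\bibitem[Wal82]{Wal82} P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem[Zha15a]{Zha15a} Y.~Zhang, \emph{Thermodynamic formalism of interval maps for upper semi-continuous potentials: Makarov and Smirnov's formalism}, arXiv:1503.02535.

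\bibitem[Zha15b]{Zha15b} Y.~Zhang, \emph{Tree pressure for hyperbolic and non-exceptional upper semi-continuous potentials}, arXiv:1502.00840.

\end{thebibliography}
\end{document}
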